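# A short proof of the Kostochka–Lavrov–Luo–Zirlin theorem on cycles in 3-connected bipartite graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostochka, Lavrov, Luo and Zirlin proved that a 3-connected bipartite graph with parts $X,Y$ has a cycle covering $X$ if every vertex of $X$ has degree at least $\max\{|X|,(|Y|+10)/4\}$. We give a short proof of this sharp theorem. It has four lemmas and uses no outside result except Menger's theorem.

## 1. Introduction

Let $G$ be a finite simple bipartite graph with parts $X$ and $Y$. Let $\delta$ be an integer such that $2\le |X|\le\delta$ and every vertex of $X$ has degree at least $\delta$.

Jackson [2] proved that $G$ has a cycle covering $X$ if $|Y|\le 2\delta-2$. He conjectured that $|Y|\le 3\delta-5$ suffices when $G$ is 2-connected, and this was proved by Kostochka, Luo and Zirlin [4]. Kostochka, Lavrov, Luo and Zirlin [3] then settled the 3-connected case.

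**Theorem ([3]).** *Let $G$ be a 3-connected bipartite graph with parts $X,Y$, and let $\delta$ be an integer such that every vertex of $X$ has degree at least $\delta$. If $|X|\le\delta$ and $|Y|\le 4\delta-10$, then $G$ has a cycle containing all of $X$.*

Applied to incidence graphs, the theorem says that every 3-connected hypergraph with $n$ vertices, $m$ edges and minimum degree at least $\max\{n,(m+10)/4\}$ has a hamiltonian Berge cycle.

The bound on $|Y|$ is sharp [3]. Take four disjoint graphs $K_{n_i,\delta-3}$ with $n_i\ge3$ and $\sum n_i\le\delta$, let $X$ be the union of the parts of sizes $n_i$, and add three vertices adjacent to all of $X$.

**What is new.** Our contribution is the proof. The only earlier proof we know of is the one in [3], a 25-page paper. In its arXiv version, that proof has 27 lemmas. It makes a five-level extremal choice of a cycle, a vertex and a fan, and reduces to a component with three neighbours on the cycle. It then analyses "2-rich" components, "abundant" indices, and configurations of short, medium and long type.

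We avoid that analysis by making two changes.

1. We define crossings along a path, instead of along the cycle. One rotation argument (Lemma 1) then bounds the degree sum of every pair of vertices we need, however the path runs around the cycle.
2. The three neighbours of the component cut the cycle into three arcs. We show directly that the first $X$-vertex of each arc has at most one neighbour on the preceding arc (Lemma 4). This replaces the classification of configurations, and a short count finishes the proof.

**What is borrowed.** From [3, 4] we take the use of a longest cycle, the notion of a crossing, and the method of bounding $|Y|$ through vertices with no common neighbours off the cycle. The reduction to three neighbours, including the pairing argument in Lemma 3, follows [3]. Path rotations are due to Pósa [5]. In Lemma 4 we pass to the first vertex at which an insertion fails. This is a standard device (see Ainouche [1]), and versions of it also appear in [3].

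## 2. Set-up

In set operations we identify a subgraph with its vertex set. We write $d_H(v)=|N_G(v)\cap V(H)|$, and $d_H(A)=\sum_{a\in A}d_H(a)$ for a set $A$. For an oriented path or cycle $H$, the forward and backward paths from $u$ to $v$ are $u\overrightarrow{H}v$ and $u\overleftarrow{H}v$.

Suppose that $G$ is a counterexample to the theorem. Among all pairs consisting of a longest cycle $C$ and a vertex $x\in X\setminus C$, choose one such that

- $d_C(x)$ is as large as possible, and
- subject to this, the component $D$ of $G-C$ containing $x$ has as few vertices as possible.

Orient $C$ and let its length be $2\ell$, so that $\ell<|X|\le\delta$. Let $T$ be the set of vertices of $C$ with a neighbour in $D$, and put
$$S=T\cup(X\cap C),\qquad X_0=(X\cap C)\setminus T,\qquad s=\max\{3,d_C(x)\}.$$
Vertices of $X_0$ have no neighbours in $D$. By Menger's theorem there is a *fan* of three paths from $x$ to $C$, disjoint except at $x$, each meeting $C$ only in its last vertex. Hence $|T|\ge s$.

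Our choice of $C$ and $x$ implies:
$$\text{No cycle contains } S \text{ and meets } D. \tag{1}$$
Indeed, such a cycle $C'$ contains $X\cap C$, so it is a longest cycle and avoids $x$. Since $T\subseteq C'$, we have $d_{C'}(x)\ge d_C(x)$, and the component of $G-C'$ containing $x$ lies in $D\setminus C'$. This component is smaller than $D$, a contradiction.

### Links and separated sets

A *link* is a path that contains $S$, meets $D$, and has both ends in $X_0$. By (1):
$$\text{The ends of a link have no common neighbour outside the link.} \tag{2}$$
Two distinct vertices of $X_0$ are *separated* if they have no common neighbour outside $C$. A subset of $X_0$ is *separated* if its vertices are pairwise separated. By (2), the ends of a link whose vertices all lie in $C\cup D$ are separated.

For distinct $u,v\in T$, let $uDv$ denote a path from $u$ to $v$ whose interior is nonempty and lies in $D$. We choose it to pass through $x$ whenever possible.

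For $u\in T$, let $u^*$ be the first vertex of $X$ strictly after $u$ on $C$. The arc $u\overrightarrow{C}u^*$ contains no vertex of $T$ other than $u$: if $v$ were the first such vertex, the cycle $v\overrightarrow{C}uDv$ would contradict (1). So the vertices $u^*$ are distinct and lie in $X_0$.

For distinct $u,v\in T$, the path
$$P_{uv}=u^*\overrightarrow{C}vDu\overleftarrow{C}v^*$$
is a link. The only vertices of $C$ that it misses are the predecessor of $u^*$ if $u\in X$, and the predecessor of $v^*$ if $v\in X$. Consequently the set $T^*=\{u^*:u\in T\}$ is separated.

### Two inequalities

Since $\delta>\ell$, the vertex $x$ has a neighbour in $D$. That neighbour has at least three neighbours in $X$, none of them in $T^*$. Thus
$$\delta\ge|X|\ge|T^*|+3\ge s+3. \tag{3}$$

If $A$ is separated, then the sets $Y\cap C$, $N(x)\setminus C$ and $N(a)\setminus C$ for $a\in A$ are pairwise disjoint subsets of $Y$. The first has size $\ell$, and the second has size at least $\delta-s$. As $|Y|\le4\delta-10$, we obtain
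$$\sum_{a\in A}\bigl(\delta-d_C(a)\bigr)\le 3\delta-\ell+s-10. \tag{4}$$

## 3. Crossings

Let $P$ be a link, oriented from its end $a$ to its end $b$. Write $w^-$ and $w^+$ for the predecessor and successor of $w$ on $P$. An inner vertex $w\in X$ of $P$ is a *crossing* of $P$ if $aw^+$ and $bw^-$ are both edges of $G$.

If $Q$ is a subpath of $P$ and exactly $c$ of its inner vertices are crossings of $P$, then
$$d_Q(a)+d_Q(b)\le|Y\cap Q|+1+c. \tag{5}$$
To see this, list $Y\cap Q$ in order as $y_1,\dots,y_k$. For $i<k$, at most one of $by_i$ and $ay_{i+1}$ is an edge, unless the vertex between $y_i$ and $y_{i+1}$ is a crossing. The only other edges to count are possibly $ay_1$ and $by_k$.

**Lemma 1.** *Let $P$ be a link through $x$ with ends $a,b$, and let $W$ be its set of crossings. Then:*

*(i) no two vertices of $W\cup\{a,b\}$ have a common neighbour outside $P$;*

*(ii) $d_P(w)\le s$ for every $w\in W$;*

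*(iii) $|W|\le s-2$.*

*Proof.* Any two vertices of $W\cup\{a,b\}$ are the ends of a path with vertex set $V(P)$. Such a path is $P$ itself or one of
$$w\overleftarrow{P}a\;w^+\overrightarrow{P}b,\qquad a\overrightarrow{P}w^-\;b\overleftarrow{P}w,\qquad w\overleftarrow{P}a\;w^+\overrightarrow{P}z^-\;b\overleftarrow{P}z,$$
where $w,z\in W$ and $w$ precedes $z$. So (i) follows from (1).

For $w\in W$, the cycle $a\overrightarrow{P}w^-\,b\overleftarrow{P}w^+\,a$ has vertex set $V(P)\setminus\{w\}$. Since $P$ has at least $\ell+1$ vertices in $X$, this is a longest cycle. Hence $|Y\cap P|=\ell$, and the choice of $(C,x)$ gives $d_P(w)\le d_C(x)\le s$. This proves (ii).

Suppose that $|W|\ge s-1$. By (5), the vertices $a$ and $b$ together send at least $2\delta-\ell-1-|W|$ edges to vertices outside $P$. Using (i), (ii) and (3), we get
$$\begin{aligned}
|Y|&\ge \ell+(2\delta-\ell-1-|W|)+|W|(\delta-s)\\
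&\ge 2\delta-1+(s-1)(\delta-s-1)\\
&=4\delta-9+(s-3)(\delta-s-3)\ \ge\ 4\delta-9,
\end{aligned}$$
a contradiction. ∎

## 4. Reduction to three arcs

**Lemma 2.** $s=3$.

*Proof.* Suppose that $s=d_C(x)\ge4$. The set $A=\{u^*:u\in N(x)\cap C\}$ is separated and has size $s$. For $a\in A$ put $e(a)=\delta-d_C(a)$.

For distinct $u,v\in N(x)\cap C$, the link $u^*\overrightarrow{C}v\,x\,u\overleftarrow{C}v^*$ has vertex set $V(C)\cup\{x\}$. By (5) and Lemma 1(iii), $d_C(u^*)+d_C(v^*)\le\ell+s-1$. So any distinct $a,b\in A$ satisfy
$$e(a)+e(b)\ge2\delta-\ell-s+1\ge5,$$
where the last step uses $\delta>\ell$ and (3). In particular, at most one $a\in A$ has $e(a)\le2$.

Group the four smallest values of $e$ into two pairs. Every remaining value is at least $3$, so
$$\sum_{a\in A}e(a)\ge2(2\delta-\ell-s+1)+3(s-4)=4\delta-2\ell+s-10.$$
Since $\delta>\ell$, this contradicts (4). ∎

With $s=3$ and $\delta\ge\ell+1$, inequality (4) shows that every separated set $A$ satisfies
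$$d_C(A)\ge\ell+7\ \text{ if }|A|=3,\qquad d_C(A)\ge2\ell+8\ \text{ if }|A|=4. \tag{6}$$

In the other direction, let $P$ be a link through $x$ with ends $a,b$. Suppose that $P$ *leaves $C$ exactly $q$ times*, meaning that $P-V(C)$ has $q$ components. Then
$$d_C(a)+d_C(b)\le\ell+q+2. \tag{7}$$
Indeed, deleting from $P$ its vertices outside $C$ leaves $q+1$ subpaths. By Lemma 1(iii), they contain at most one crossing in total. Apply (5) to each of them. By (2), each vertex of $(Y\cap C)\setminus P$ is adjacent to at most one of $a,b$. Summing gives (7).

**Lemma 3.** $|T|=3$.

*Proof.* Let the paths of the fan end at $u_1,u_2,u_3$, and suppose that $T$ has a fourth vertex $u_4$. Follow a path from $u_4$ through $D$ to $x$ until it first meets the fan, say on the path to $u_1$. This shows that $u_4Du_2$ passes through $x$, and so does $u_1Du_3$.

Applying (7) to $P_{u_4u_2}$ and $P_{u_1u_3}$ gives $d_C(\{u_1^*,u_2^*,u_3^*,u_4^*\})\le2(\ell+3)$. This contradicts (6). ∎

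## 5. The three arcs

Write $T=\{u_1,u_2,u_3\}$ in cyclic order, with indices modulo 3, and put
$$x_i=u_i^*,\qquad Q_i=x_i\overrightarrow{C}u_{i+1}.$$
Because of the fan, every path $u_iDu_j$ passes through $x$. So (7) applies to all the links below.

**Lemma 4.** *For each $i$, the vertex $x_{i+1}$ has at most one neighbour on $Q_i$.*

*Proof.* By symmetry let $i=1$. Suppose that $x_2$ has at least two neighbours on $Q_1$. Let $y$ be the first of them, and let $z$ be the successor of $y$ on $C$. Then $z$ is an inner vertex of $Q_1$, so $z\in X_0$. Let $w$ be the last vertex of $X$ on $Q_2-u_3$ (possibly $w=x_2$).

Consider the three paths
$$x_j\overrightarrow{C}y\;\,x_2\overrightarrow{C}u_jDu_2\overleftarrow{C}z\quad(j=1,3),\qquad\quad w\overleftarrow{C}x_2\;\,y\overleftarrow{C}u_3Du_2\overleftarrow{C}z.$$
Each uses three disjoint arcs of $C$ that together contain $S$, so each is a link with all its vertices in $C\cup D$. Hence $z$ is separated from each of $x_1,x_3,w$. Also, by (7),
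$$d_C(z)+d_C(x_1)\le\ell+3.$$

Let $v$ be the first vertex of $X$ on $x_2\overrightarrow{C}w$ that is separated from $z$. It exists because $w$ is such a vertex. We claim that, for $j=1,3$,
$$v\text{ is separated from }x_j,\quad\text{and}\quad d_C(v)+d_C(x_j)\le\ell+4.$$

If $v=x_2$, the claim follows from the link $P_{u_2u_j}$. Otherwise, let $p$ be the vertex two steps before $v$ on $C$. By the choice of $v$, the vertices $p$ and $z$ have a common neighbour $r\notin C$. Moreover $r\notin D$, since $z\in X_0$. Then
$$x_j\overrightarrow{C}y\;\,x_2\overrightarrow{C}p\;\,r\;\,z\overrightarrow{C}u_2Du_j\overleftarrow{C}v$$
is a link that leaves $C$ exactly twice, so (7) gives the inequality in the claim. The only vertex of this link outside $C\cup D$ is $r$. As $v$ is separated from $z$, it is not adjacent to $r$. So (2) shows that $v$ and $x_j$ are separated, which proves the claim.

Thus $A=\{x_1,x_3,z,v\}$ is a separated set of four vertices with
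$$d_C(A)\le(\ell+3)+(\ell+4)=2\ell+7,$$
contrary to (6). ∎

**Proof of the theorem.** Consider the link $P=P_{u_1u_3}$ from $x_1$ to $x_3$, which begins with $Q_1$.

Suppose that an inner vertex $w$ of $Q_1$ is a crossing of $P$. Then $w\in X_0$, and $\{x_1,x_3,w\}$ is separated by Lemma 1(i). Every vertex of $C\setminus P$ is adjacent to $x_1$ or $x_3$, so by Lemma 1(i) it is not adjacent to $w$. Hence $d_C(w)\le d_P(w)\le3$ by Lemma 1(ii). Together with (7), this gives $d_C(\{x_1,x_3,w\})\le\ell+6$, contrary to (6).

So no inner vertex of $Q_1$ is a crossing of $P$, and (5) gives
$$d_{Q_1}(x_1)+d_{Q_1}(x_3)\le|Y\cap Q_1|+1.$$
By Lemma 4, $d_{Q_1}(x_2)\le1$. The same argument applies to $Q_2$ and $Q_3$. Therefore $T^*=\{x_1,x_2,x_3\}$ satisfies
$$d_{Q_i}(T^*)\le|Y\cap Q_i|+2\qquad(i=1,2,3).$$

Any vertex of $C$ outside $Q_1\cup Q_2\cup Q_3$ is the predecessor of some $x_i$ with $u_i\in X$. It lies outside $P_{u_iu_j}$ for both $j\ne i$, so by (2) its only neighbour in $T^*$ is $x_i$.

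Summing over $Y\cap C$ gives $d_C(T^*)\le\ell+6$. Since $T^*$ is separated, this contradicts (6) and proves the theorem. ∎

## References

[1] A. Ainouche, An improvement of Fraisse's sufficient condition for hamiltonian graphs, *J. Graph Theory* 16 (1992), 529–543.

[2] B. Jackson, Cycles in bipartite graphs, *J. Combin. Theory Ser. B* 30 (1981), 332–342.

[3] A. Kostochka, M. Lavrov, R. Luo and D. Zirlin, Longest cycles in 3-connected hypergraphs and bipartite graphs, *J. Graph Theory* 99 (2022), 758–782; arXiv:2004.08291.

[4] A. Kostochka, R. Luo and D. Zirlin, Super-pancyclic hypergraphs and bipartite graphs, *J. Combin. Theory Ser. B* 145 (2020), 450–465; arXiv:1905.03758.

[5] L. Pósa, Hamiltonian circuits in random graphs, *Discrete Math.* 14 (1976), 359–364.
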